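# EXTEND MEAN CURVATURE FLOW WITH BOUNDED SCALAR CURVATURE

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* 53E10; 53C21.
*Keywords:* Mean curvature flow, maximal existence time, scalar curvature, integral curvature.

**Abstract.** We show that a mean curvature flow of closed immersed hypersurfaces of any dimension $n\ge2$ cannot become singular while the scalar curvature of the induced metric stays bounded. For embedded hypersurfaces it is enough that the scalar curvature is bounded from below and lies in $L^{(n+2)/2}$ of space-time, and this exponent is sharp. No convexity is assumed. We also prove that, up to a factor, $H^2$ is the only quadratic curvature invariant that can stay bounded at a singular time other than a round point.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension $n\ge2$, and let $F_t=F(\cdot,t):M\to\mathbb R^{n+1}$, $0\le t<T<\infty$, be immersions moving by
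$$\frac{\partial F}{\partial t}=-H\nu .$$
Here $\nu$ is a local unit normal, $A$ is the second fundamental form and $H=\operatorname{tr}A$. The induced metric has scalar curvature $R=H^2-|A|^2$.

Huisken [10] proved that the flow continues as long as $|A|$ is bounded. Motivated by results of Šešum [19] and B. Wang [25] on the Ricci flow, Xu, Ye and Zhao [28] asked for the optimal extension condition. They showed that $A\in L^{n+2}$ suffices, and that $H\in L^{n+2}$ suffices if the tensor $A$ is bounded from below. See also Le and Šešum [16]. Cooper [5] showed that a bound for the tensor $HA$ suffices.

One would like a criterion that involves a single scalar function which does not dominate $|A|$, and that needs no convexity. The usual candidate is $H$. It works for embedded surfaces in $\mathbb R^3$, by Li and Wang [17]; see also [3, 23]. The higher dimensional results need further hypotheses, such as bounded Morse index [8] or bounded total curvature [9]. Stolarski [21] found singularities with bounded $H$ in $\mathbb R^8$ and above, and there are Lagrangian examples [22]. For the Ricci flow the corresponding candidate is the scalar curvature. The recent preprints [18] assert that it works in dimension four and fails in high dimensions.

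Whether $H$ must blow up for closed embedded hypersurfaces with $3\le n\le6$ is open, and we do not settle it. We prove instead that the scalar curvature controls the mean curvature flow in every dimension.

**Theorem 1.1.** *Let $F_t:M^n\to\mathbb R^{n+1}$, $t\in[0,T)$, be a mean curvature flow of closed immersed hypersurfaces. If $|R|\le\Lambda$ on $M\times[0,T)$, then the flow extends smoothly past $T$. More precisely, if $F_0(M)$ lies in a ball of radius $D$, then*
$$\sup_{M\times[0,T)}|A|\le e^{C(n)\Lambda D^2}\max_{M\times\{0\}}|A|. \tag{1}$$

At a singular time $T$ one has $\max|A|^2\ge\frac1{2(T-t)}$. So (1) shows that $\sup_{M\times[0,t]}|R|$ grows at least like $\log\frac1{T-t}$.

For embedded hypersurfaces the upper bound can be replaced by an integral bound. The next statement has the form of [28, Theorem 1.2] and of Wang's theorem [25], but both hypotheses concern $R$ alone.

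**Theorem 1.2.** *Let $F_t:M^n\to\mathbb R^{n+1}$, $t\in[0,T)$, be a mean curvature flow of closed embedded hypersurfaces. Suppose that*

(1) *$R\ge-\Lambda$ on $M\times[0,T)$ for some $\Lambda>0$,*

(2) *$\int_0^T\int_M|R|^\alpha\,d\mu\,dt<\infty$ for some $\alpha\ge\frac{n+2}2$.*

*Then the flow extends smoothly past $T$.*

Every $O(n)$-invariant quadratic form in $A$ is a multiple of $|A|^2$ or of
$$P_k=H^2-k|A|^2,\qquad k\in\mathbb R .$$
Thus $P_0=H^2$ and $P_1=R$. The remaining cases are covered by the following theorem.

**Theorem 1.3.** *Let $F_t:M^n\to\mathbb R^{n+1}$, $t\in[0,T)$, be a mean curvature flow of closed immersed hypersurfaces, and let $k\ne0,1$. Suppose that*

(1) *$P_k\ge-\Lambda$ on $M\times[0,T)$ for some $\Lambda>0$,*

(2) *$\int_0^T\int_M|P_k|^\alpha\,d\mu\,dt<\infty$ for some $\alpha\ge\frac{n+2}2$.*

*Then either the flow extends smoothly past $T$, or $k=n$ and the flow shrinks to a round point.*

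The following examples show the role of the hypotheses.

**Example.** (a) On a shrinking sphere, $R>0$ and $\int_MR^\alpha d\mu=c\,(T-t)^{n/2-\alpha}$. This is integrable in time when $\alpha<\frac{n+2}2$. So the exponent in Theorem 1.2 is sharp, and so is the exponent in Theorem 1.3 for $k\neq n$.

(b) The cylinder $\mathbb S^1\times\mathbb R^{n-1}$ becomes singular with $R\equiv0$. For small $\varepsilon$, the product $\mathbb S^1(\varepsilon)\times\mathbb S^{n-1}(1)\subset\mathbb R^{n+2}$ becomes singular with bounded $R$. So Theorem 1.1 needs both compactness and codimension one. In particular, it cannot follow from a classification of blow-up limits alone.

(c) Let $F_0(M)\subset\mathbb R^3$ be the tube of small radius $\varepsilon$ about the unit circle. Since $(\partial_t-\Delta)H\ge H^3/2$, it becomes singular by time $O(\varepsilon^2)$. Comparison with spheres centered on the axis keeps it at distance at least $1/4$ from the axis. Hence $|R|\le8|A|$, and the Gauss–Bonnet theorem gives $\iint R^2\le64\iint H^2<\infty$. So condition (1) cannot be omitted from Theorem 1.2.

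The common idea of the proofs is to look at points where $|A|e^{K|F|^2}$ is nearly maximal. Near such a point the hypersurface is almost a cylinder. We show that the logarithm of its cross-sectional scale is superharmonic along the axis, up to an error that is bounded *before* rescaling. The convexity of $K|x|^2$ then gives a contradiction.

Several ingredients come from earlier work. Lemma 2.2 is a form of Huisken's rigidity argument [11]. Theorem 3.3 is an application of the method of Sun, Wang and Xue [23], with a slicing argument in the spirit of [24]. Lemma 3.4 draws on two-point maximum principles [2, 12] and on the Morse theory of $p$-convex domains [20].

## 2. Mean curvature flow with bounded scalar curvature

This section contains the proof of Theorem 1.1. We start from two known evolution equations [10, 11].

**Lemma 2.1.** *Along the flow, $\partial_t\nu=\nabla H=\Delta\nu+|A|^2\nu$. Where $H\neq0$, put $S=A/H$ and $Q=R/H^2=1-|S|^2$. Then*
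$$\partial_tQ-\Delta Q-\frac2H\langle\nabla H,\nabla Q\rangle=2|\nabla S|^2. \tag{2}$$

**Lemma 2.2.** *Suppose that $k\neq0$, and that $P_k\equiv0$ and $A\neq0$ on an open piece of a mean curvature flow. Then $k\in\{1,\dots,n\}$ and $A=\kappa\Pi$, where $\Pi$ is a parallel orthogonal projection of rank $k$. If $k\ge2$, then $\nabla A=0$. If $k=1$, then $\ker A$ is, locally in space and time, a fixed subspace of $\mathbb R^{n+1}$.*

*Proof.* We have $H\neq0$ and $|S|^2=1/k$, so $\nabla S=0$ by (2). The eigenspaces of $S$ are therefore parallel, and a plane spanned by vectors from two different eigenspaces has zero sectional curvature. By the Gauss equation, any two distinct principal curvatures have product zero. Hence $A=\kappa\Pi$, and $\operatorname{rank}\Pi=H^2/|A|^2=k$.

The Codazzi equation reads $d\kappa(X)\Pi Y=d\kappa(Y)\Pi X$. So $d\kappa$ vanishes on $\ker A$, and it vanishes identically if $k\ge2$.

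If $Y$ is a section of $\ker A$, so is its ambient derivative $D_XY=\nabla_XY$. Thus $\ker A$ is locally a constant subspace $E(t)$. For $k=1$, the plane $E(t)^\perp$ is spanned by the normals at two nearby points. Since $\partial_t\nu=\nabla H\in E(t)^\perp$, this plane does not depend on $t$. $\square$

The next lemma is the main estimate. If $R=O(\varepsilon^2)$, the hypersurface is within $O(\varepsilon)$ of a cylinder over a curve, but its Laplacians along the axis are $O(\varepsilon^2)$.

**Lemma 2.3.** *There are $\delta>0$ and $C_1\ge1$, depending only on $n$, with the following property. Let $F:N\times[-1,0]\to\mathbb R^{n+1}$ be a mean curvature flow with*
$$|A|\le2,\qquad |R|\le\varepsilon^2,\qquad 0<\varepsilon\le\delta .$$
*Suppose that $|A|(p,0)=1$ and that the closed unit ball about $p$ in $g(0)$ is compact. Then there is a smooth map $X$ from a neighborhood of $0\in\mathbb R^{n-1}$ to $N$, with $X(0)=p$, such that $Y=F(X,0)$ satisfies at $y=0$*
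$$\langle\partial_aY,\partial_bY\rangle=\delta_{ab},\qquad|\Delta_yY|\le C_1\varepsilon^2,\qquad\big|\Delta_y\log|A|(X,0)\big|\le C_1\varepsilon^2. \tag{3}$$

*Proof.* All constants depend only on $n$ and on the number of derivatives involved. By the interior estimates [6], the flow near $(p,0)$ is the graph of a function $f$ over $B_\rho\times[-\rho^2,0]$, where $B_\rho$ lies in the tangent plane at $(p,0)$ and all derivatives of $f$ are bounded. We may assume that $|A|\ge\frac12$ and $H\ge\frac14$ there. We shall decrease $\rho=\rho(n)$ finitely many times.

By compactness and Lemma 2.2, $S$ is uniformly close to a projection of rank one when $\delta$ is small. Let $s_1\ge\frac34$ be its largest eigenvalue, let $e$ be a unit eigenvector field for $s_1$, and put $S'=S-s_1e\otimes e$. The spectral gap gives
$$|\nabla e|+|\nabla S'|\le C|\nabla S|. \tag{4}$$

*Step 1.* Multiply (2) by a cutoff and move all derivatives from $Q$ onto the cutoff and the coefficients. Since $|Q|\le16\varepsilon^2$, we obtain
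$$\int_{-\rho^2}^0\eta(t)^2dt\le C\varepsilon^2,\qquad\eta(t)=\|\nabla S(\cdot,t)\|_{L^2(B_\rho)}. \tag{5}$$
We keep this function $\eta$ when $\rho$ is decreased later.

The Gauss equation gives $\operatorname{Rm}(Z,e)e=H^2s_1S'Z$ for every tangent vector $Z$. By the Ricci identity,
$$H^2s_1|S'|^2=S'_{il}\,e_j\,(\nabla_i\nabla_je_l-\nabla_j\nabla_ie_l).$$
Multiply by the square of a spatial cutoff $\chi$ and integrate by parts. Using (4), we get
$$\int\chi^2|S'|^2\le C\int_{B_\rho}\big(\chi|S'||\nabla S|+|\nabla S|^2\big).$$
Hence $\|S'(\cdot,t)\|_{L^2}\le C\eta(t)$ on a smaller ball.

Let $\pi(x,t)$ be the orthogonal projection of $\mathbb R^{n+1}$ onto the span of $e$ and $\nu$. We have
$$D_Ze=\nabla_Ze-A(Z,e)\nu,\qquad D_Z\nu=Hs_1\langle Z,e\rangle e+HS'Z,$$
so $|D\pi|\le C(|\nabla S|+|S'|)$. By the Poincaré inequality, for each $t$ there is a value $\pi_t$ of $\pi(\cdot,t)$ with $\|\pi(\cdot,t)-\pi_t\|_{L^2}\le C\eta(t)$. In particular,
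$$\|(I-\pi_t)\nu(\cdot,t)\|_{L^2(B_\rho)}\le C\eta(t). \tag{6}$$

*Step 2.* We remove the dependence of $\pi_t$ on $t$. Since $|D_e\nu|\ge c$, there are bump functions $\chi_1,\chi_2$ on $B_\rho$, with bounded derivatives, such that the vectors
$$a_i(t)=\int\chi_i(x)\,\nu(x,t)\,dx$$
satisfy $|a_1\wedge a_2|\ge c$ on a time interval $[-c,0]$.

By Lemma 2.1, in graph coordinates all components of $\nu$ solve one scalar linear parabolic equation, whose coefficients have bounded derivatives. Integration by parts gives $a_i'=\int\tilde\chi_i\,\nu\,dx$ with $\tilde\chi_i$ bounded. So (6) implies
$$|(I-\pi_t)a_i|+|(I-\pi_t)a_i'|\le C\eta(t).$$

Let $\bar\pi(t)$ be the projection onto the span of $a_1(t)$ and $a_2(t)$. The last inequality gives first $|\bar\pi(t)-\pi_t|\le C\eta(t)$, then $|(I-\bar\pi)a_i'|\le C\eta$, and finally $|\bar\pi'|\le C\eta$. By (5) and (6), the function $u=(I-\bar\pi(0))\nu$ has space-time $L^2$ norm at most $C\varepsilon$. It solves the same linear equation as $\nu$. Hence $\|u\|_{C^m}\le C_m\varepsilon$ on a smaller backward cylinder.

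The bounds for $u$ and $D_eu$ at $(p,0)$ show that $|\bar\pi(0)-\pi(p,0)|\le C\varepsilon$. So we may replace $\bar\pi(0)$ by $\pi(p,0)$. Choose coordinates $(s,y)\in\mathbb R\times\mathbb R^{n-1}$ on the tangent plane, with the $s$-axis along $e(p,0)$. The estimate becomes
$$\|D_yf\|_{C^m}\le C_m\varepsilon. \tag{7}$$

*Step 3.* The components of $\nabla S$ are smooth functions of $(Df,D^2f,D^3f)$. They vanish when all derivatives involving $y$ vanish, because $S$ is parallel on a cylinder over a curve. So (7) gives $\|\nabla S\|_{C^1}\le C\varepsilon$, and the right side of (2) is $O(\varepsilon^2)$ in $C^1$. The Schauder estimates now yield, on a smaller ball,
$$\|R(\cdot,0)\|_{C^2}\le C\|Q(\cdot,0)\|_{C^2}\le C\varepsilon^2 .$$

On the other hand,
$$R=\frac{(g^{ij}g^{lm}-g^{il}g^{jm})f_{ij}f_{lm}}{1+|Df|^2}=\frac{2f_{ss}\,\Delta_yf}{(1+f_s^2)^2}+\mathcal E,$$
where $\mathcal E$ is smooth and vanishes to second order in $(D_yf,DD_yf)$. By (7), $\|\mathcal E\|_{C^2}\le C\varepsilon^2$. Since $|f_{ss}|\ge c$, we conclude that
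$$\|\Delta_yf(\cdot,0)\|_{C^2}\le C\varepsilon^2. \tag{8}$$

Define $X$ by $Y(y)=(0,y,f(0,y,0))$. The first two assertions in (3) follow from (8) and from $Df=0$ at the origin. For the third, write $\log|A|=\Phi(J)$ with $J=(Df,D^2f)$. Then
$$\Delta_y\Phi(J)=\Phi'(J)\,\Delta_yJ+\sum_a\Phi''(J)(\partial_aJ,\partial_aJ)=O(\varepsilon^2)$$
by (7) and (8). $\square$

*Proof of Theorem 1.1.* We may assume that $|F|\le D$ at time $0$, and hence at all times. Put $A_0=\max|A|(\cdot,0)$. At a point of $F_0(M)$ farthest from the origin, all principal curvatures are at least $1/D$. Therefore
$$A_0D\ge1,\qquad\Lambda D^2\ge1 .$$

Let $K=2C_1\Lambda$. Fix $t_1<T$, and let $(p,t_0)$ be a maximum point of $|A|e^{K|F|^2}$ on $M\times[0,t_1]$. Put $\lambda=|A|(p,t_0)^{-1}$. We claim that
$$\lambda^{-1}\le L(A_0+KD) \tag{9}$$
for a large constant $L=L(n)$.

Suppose not. Then
$$\lambda A_0\le L^{-1},\qquad\lambda KD\le L^{-1},\qquad\lambda^2\Lambda\le L^{-2}.$$
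The inequality $(\partial_t-\Delta)|A|^2\le2|A|^4$ gives $|A|\le2A_0$ for $t\le\frac38A_0^{-2}$. So $t_0\ge\lambda^2$.

By maximality, for $q\in M$ and $t\le t_0$,
$$|A|(q,t)\le\lambda^{-1}\exp\big(2KD\,|F(q,t)-F(p,t_0)|\big).$$
For large $L$, the right side is at most $2/\lambda$ whenever $|F(q,t)-F(p,t_0)|\le(3+2\sqrt n)\lambda$. Points move with speed at most $\sqrt n|A|$. A continuity argument backward in time therefore gives
$$|A|\le2/\lambda\quad\text{on }B_{g(t_0)}(p,2\lambda)\times[t_0-\lambda^2,t_0].$$

Rescale by $\lambda^{-1}$, apply Lemma 2.3 with $\varepsilon^2=\Lambda\lambda^2$, and scale back. We obtain a parametrized $(n-1)$-disc $Y$ through $F(p,t_0)$ in the slice at time $t_0$. At its center the vectors $\partial_aY$ are orthonormal, and
$$|\Delta_yY|\le C_1\Lambda\lambda,\qquad\big|\Delta_y\log|A|\big|\le C_1\Lambda .$$
Consequently
$$\Delta_y\big(\log|A|+K|Y|^2\big)\ge-C_1\Lambda+2(n-1)K-2KD\,C_1\Lambda\lambda\ge2K-3C_1\Lambda>0 .$$
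This is impossible at a maximum, so (9) holds.

On $M\times[0,t_1]$ we now have
$$|A|\le L(A_0+KD)e^{KD^2}\le LA_0\,e^{2KD^2}.$$
Since $\Lambda D^2\ge1$ and $t_1$ is arbitrary, this gives (1). The flow extends by [10]. $\square$

## 3. Mean curvature flow with finite total scalar curvature

We now turn to Theorems 1.2 and 1.3. For an embedded flow and a point $x_0\in\mathbb R^{n+1}$, put
$$N_\tau=e^{\tau/2}\big(F_{T-e^{-\tau}}(M)-x_0\big),\qquad\gamma=(4\pi)^{-n/2}e^{-|x|^2/4},\qquad\phi=H-\tfrac12\langle x,\nu\rangle .$$
We parametrize $N_\tau$ so that its velocity is $-\phi\nu$. The heat equation of the original flow becomes $\partial_\tau v=\mathcal Lv$, where $\mathcal L=\Delta-\frac12\langle x,\nabla\,\cdot\,\rangle$.

By Huisken's monotonicity formula [11], the area ratios of $N_\tau$ are bounded, $\int_{N_\tau}\gamma$ decreases to a limit $\Theta=\Theta(x_0,T)$, and
$$\int^\infty\!\!\int_{N_\tau}\phi^2\gamma\,d\mu\,d\tau<\infty. \tag{10}$$
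Let $\theta_k$ be the Gaussian area of $\mathbb S^k(\sqrt{2k})\times\mathbb R^{n-k}$. Then $1<\theta_n<\dots<\theta_1=\sqrt{2\pi/e}<2$.

We recall two known results. The first is due to Sun, Wang and Xue [23, Proposition 3.2]. It is stated there for $n=2$, so we repeat the computation.

**Lemma 3.1.** *Let $E_\tau(v)=\inf\{\int_{\mathbb R^{n+1}}|DU|^2\gamma\,dx:\ U=v\text{ on }N_\tau\}$. If $v$ is smooth and $\partial_\tau v=\mathcal Lv$, then $\frac d{d\tau}E_\tau(v)\le-\frac12E_\tau(v)$.*

*Proof.* The minimizer $U$ satisfies $|U|\le\max|v|$ and solves $\Delta U=\frac12\langle x,DU\rangle$ off $N_\tau$. Its derivatives grow at most polynomially, so there are no boundary terms at infinity. Let $O$ be one side of $N_\tau$, and compute $\nu,A,\phi$ with its outer normal. On the boundary, $\partial_\tau U=\mathcal Lv+\phi U_\nu$. Hence
$$\frac d{d\tau}\int_O|DU|^2\gamma=\int_{N_\tau}\big(2U_\nu\mathcal Lv+\phi U_\nu^2-\phi|\nabla v|^2\big)\gamma .$$
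By the weighted Reilly formula, this equals
$$-\int_O\big(|D^2U|^2+\tfrac12|DU|^2\big)\gamma-\int_{N_\tau}\big(A(\nabla v,\nabla v)+\phi|\nabla v|^2\big)\gamma .$$
The boundary integrals of the two sides cancel. $\square$

The second is Wickramasekera's regularity and compactness theorem [27, Sections 3 and 18].

**Lemma 3.2.** *Let $V$ be a stationary integral $n$-varifold in a Riemannian $(n+1)$-manifold. Suppose that its regular part is stable in a neighborhood of each point of $\operatorname{spt}V$. Suppose also that no tangent cone is supported on three or more half-hyperplanes with a common boundary. Then the singular sets of $V$ and of its tangent cones have dimension at most $n-7$. Rescalings of $V$ that converge to a tangent cone do so smoothly, possibly with multiplicity, near the regular points of the cone.*

The next theorem is the only place where embeddedness is used. It will exclude blow-up limits such as the product of a grim reaper with $\mathbb R^{n-1}$.

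**Theorem 3.3.** *Suppose that $F_t$ is embedded and $R\ge-\Lambda$ on $M\times[0,T)$. Then every nonzero tangent flow at time $T$ is a hyperplane or a shrinking $\mathbb S^k\times\mathbb R^{n-k}$, $1\le k\le n$, with multiplicity one.*

*Proof.* On $N_\tau$ we have
$$|A|^2\le H^2+\Lambda e^{-\tau}\le\tfrac12|x|^2+2\phi^2+\Lambda e^{-\tau}. \tag{11}$$
Let $\tau_i\to\infty$ satisfy $\int_{N_{\tau_i}}\phi^2\gamma\to0$. By Allard's compactness theorem, a subsequence of $N_{\tau_i}$ converges to an integral varifold $V$. It is stationary in the metric $e^{-|x|^2/2n}\delta_{ij}$ and has Gaussian area $\Theta$, which we assume positive.

By (10), the area measures at times within a bounded distance of $\tau_i$ have the same limit. An integral varifold is determined by its area measure. So the convergence to $V$ also holds as varifolds, in measure with respect to time. Every tangent flow arises from such a $V$.

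*Step 1. We show that $V=m\Sigma$, where $\Sigma$ is a hyperplane through the origin or a cylinder.*

The $L^2$ norm of the second fundamental form is lower semicontinuous [13]. So (11) gives $|A|\le|H|\le|x|/2$ on the regular part of $V$. In particular, the potential of the Jacobi operator is locally bounded. For $\zeta$ compactly supported in the regular part within a small ball $B_\rho(x_1)$, integrating $\operatorname{div}((x-x_1)\zeta^2)$ gives $\int\zeta^2\le C\rho^2\int|\nabla\zeta|^2$. Hence the regular part is stable in small balls.

Suppose that a tangent cone of $V$ is $\mathbf C\times\mathbb R^{n-1}$, where $\mathbf C\subset\mathbb R^2$ has at least three rays. Two of them have linearly independent unit directions $b_1,b_2$. Use coordinates $(z,y)\in\mathbb R^2\times\mathbb R^{n-1}$, and write $\nu=(\nu',\nu'')$ accordingly. By (11) and a diagonal argument, there are properly embedded hypersurfaces $Z_j\to\mathbf C\times\mathbb R^{n-1}$ with
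$$\int_{Z_j\cap(B_3^2\times B_1^{n-1})}(|A|+|\nu''|)\to0 .$$

For almost every $y$, the slice $\Gamma_j(y)=Z_j\cap(B^2_3\times\{y\})$ is an embedded curve with curvature at most $|A|/|\nu'|$. The coarea factor is $|\nu'|$. So the total curvature of $\Gamma_j(y)$ tends to zero in $L^1(dy)$.

Fix a small $\beta>0$. Let $b\in\{b_1,b_2\}$, and let $b^\perp\in\mathbb R^2$ be a unit normal to $b$. Choose a bump function $\zeta\geq0$ supported in $B_\beta(b)$ and positive at $b$. Choose an odd function $\psi$ on $\mathbb S^n$, supported within $\beta$ of $\pm b^\perp$, with $\psi(\nu)\langle\nu,b^\perp\rangle\ge0$ and $\psi(b^\perp)=1$. Put
$$h_j(y)=\int_{\Gamma_j(y)}\zeta(z)\psi(\nu)\,d\langle z,b\rangle .$$
Varifold convergence shows that $h_j$ converges weakly to a nonzero constant. Stokes' theorem bounds the total variation of $h_j$ by $C\int(|A|+|\nu''|)$. So the convergence holds in $L^1$.

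We can therefore choose $y_j$ such that $\Gamma_j(y_j)$ has total curvature $o(1)$ and, for $l=1,2$, passes within $\beta$ of $b_l$ with tangent $O(\beta)$-close to $\pm b_l$. This slice contains two nearly straight chords close to the lines $\mathbb Rb_1$ and $\mathbb Rb_2$. They cross, which contradicts embeddedness.

Thus Lemma 3.2 applies. Since $|A|$ is locally bounded, every tangent cone has flat regular part. Its singular set has dimension at most $n-7$, so it is supported on one hyperplane. By Lemma 3.2 again, $\operatorname{spt}V$ is smooth.

On $\operatorname{spt}V$ we have $|\nabla H|=\frac12|Ax^\top|\le\frac12|x||H|$. So on each component, $H$ vanishes either identically or nowhere. A complete embedded self-shrinker with $H\ge0$ and polynomial volume growth is a hyperplane or a cylinder [4, Theorem 10.1]. Any two such shrinkers intersect, so there is only one component.

*Step 2. We show that $m=1$, following the scheme of [23].*

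Suppose that $m\ge2$ for one limit. Then $\Theta\ge2$, so $m\ge2$ for every limit.

For each hyperplane or cylinder $\Sigma$, extend its unit normal to a field $n_\Sigma$ on $\mathbb R^{n+1}$. We take the constant field for a hyperplane, and the unit radial field times a fixed cutoff near the axis for a cylinder. Then $|n_\Sigma|\le1$, its derivatives are bounded, and it depends continuously on $\Sigma$ up to sign.

Choose $\rho$ so that $\int_{N_\tau\setminus B_\rho}\gamma\le\frac1{32}$ for all $\tau$. Put
$$\gamma_{x,\ell}(y)=\big(4\pi(1-e^{-\ell})\big)^{-n/2}\exp\Big(-\frac{|y-e^{-\ell/2}x|^2}{4(1-e^{-\ell})}\Big).$$
By the area bounds, there is $L$ such that $9e^{-(L-1)/2}\le1$ and
$$\int_{N_\tau}|\gamma_{x,\ell}-\gamma|\le\tfrac1{32}\qquad\text{for }|x|\le\rho,\ \ell\ge L-1\text{ and all }\tau. \tag{12}$$

Using (10), choose $\tau_i\in[iL,iL+1]$ with $\int_{N_{\tau_i}}\phi^2\gamma\to0$. By Step 1 there are hyperplanes or cylinders $\Sigma_i$ such that the varifold distance from $N_{\tau_i}$ to a multiple of $\Sigma_i$ tends to zero. Put $g_i=\langle\nu,n_{\Sigma_i}\rangle$ and
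$$e_i=\inf\Big\{E_{\tau_i}(v):\ v\in C^\infty(N_{\tau_i}),\ |v|\le1,\ \int_{N_{\tau_i}}|v-g_i|\gamma\le\tfrac18\Big\}.$$
This number is finite and does not depend on the sign of $n_{\Sigma_i}$.

We claim that $e_{i+1}\le e_i$ for large $i$. It suffices to check this along any subsequence with $N_{\tau_i}\to m\Sigma$. We may assume that $n_{\Sigma_i}$ and $n_{\Sigma_{i+1}}$ both converge to $n_\Sigma$.

Fix a smooth odd function $\Phi$ with $|\Phi|\le1$, $|\Phi'|\le3$ and $\Phi=1$ on $[\frac12,\infty)$. Let $G=\Phi(\langle\nu,n_\Sigma\rangle)$. Since $(\partial_\tau-\mathcal L)\nu=|A|^2\nu$,
$$|(\partial_\tau-\mathcal L)G|\le C(1+|x|+|A|^2)\,\mathbf 1_{\{|\langle\nu,n_\Sigma\rangle|\le1/2\}} .$$
By (10), (11) and varifold convergence, the Gaussian integral of the right side over $[\tau_i,\tau_{i+1}]$ tends to zero.

Let $v$ be admissible for $e_i$, and evolve it by $\partial_\tau v=\mathcal Lv$. Write $v-G=z_1+z_2$, where $z_1$ solves the same equation with initial value $v-G$. The weighted monotonicity formula [6] gives $\int_{N_{\tau_{i+1}}}|z_2|\gamma=o(1)$. Centered at $(x,\tau_{i+1})$ and combined with (12), it also gives
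$$|z_1(x,\tau_{i+1})|\le\int_{N_{\tau_i}}|v-G|\,\gamma_{x,\tau_{i+1}-\tau_i}\le\tfrac18+\tfrac1{16}+o(1)\qquad\text{for }|x|\le\rho .$$
These errors are independent of $v$.

Hence, on $N_{\tau_{i+1}}\cap B_\rho$ outside a set of measure $o(1)$, we have $G=\pm1$ and $|v-G|\le\frac12$. There $\Phi(v)=G$. It follows that
$$\int_{N_{\tau_{i+1}}}|\Phi(v)-g_{i+1}|\gamma\le\tfrac1{16}+o(1),$$
so $\Phi(v)$ is admissible for $e_{i+1}$. By Lemma 3.1,
$$E_{\tau_{i+1}}(\Phi(v))\le9E_{\tau_{i+1}}(v)\le E_{\tau_i}(v).$$
This proves the claim.

Thus there are admissible functions whose extensions $U_i$ satisfy $|U_i|\le1$ and have bounded energy. Let $\Omega_i$ be the region enclosed by $N_{\tau_i}$. Along a subsequence, $N_{\tau_i}\to m\Sigma$, $n_{\Sigma_i}\to n_\Sigma$, $U_i\rightharpoonup U$ in $W^{1,2}_{\rm loc}$, and $\mathbf 1_{\Omega_i}\to\mathbf 1_\Omega$ in $L^2_{\rm loc}$. Here $\Omega$ is a union of components of $\mathbb R^{n+1}\setminus\Sigma$. For any cutoff $0\le\zeta\le1$,
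$$\int_{N_{\tau_i}}U_i\langle\nu,n_\Sigma\rangle\zeta\gamma=\int_{\Omega_i}\operatorname{div}(U_i\zeta\gamma\,n_\Sigma)\longrightarrow\int_\Omega\operatorname{div}(U\zeta\gamma\,n_\Sigma)\le\int_\Sigma\gamma=\frac\Theta m .$$
By admissibility, the limit is at least $m\int_\Sigma\zeta\gamma-\frac18$. Letting $\zeta\uparrow1$ gives $\Theta-\frac18\le\Theta/2$, a contradiction. $\square$

The last ingredient does not involve the flow. It says that a lower bound for $P_k$ prevents the most curved part of a closed hypersurface from consisting of thin tubes.

**Lemma 3.4.** *Let $k\in\{1,\dots,n-1\}$, let $\Lambda,D>0$, and put $K=2\Lambda$. There is no sequence of closed immersed hypersurfaces $F_j:M\to\overline B_D$ with $P_k\ge-\Lambda$ that has both of the following properties.*

(i) *$W_j=\max_M|A|e^{K|F_j|^2}\to\infty$.*

(ii) *For any points $p_j\in U_j=\{|A|e^{K|F_j|^2}\ge W_j/2\}$, the pointed hypersurfaces $(F_j,p_j)$, rescaled by $|A|(p_j)$, converge smoothly up to rigid motions to an embedded round $\mathbb S^k\times\mathbb R^{n-k}$.*

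*Proof.* Suppose there is such a sequence. We drop the index $j$. By (ii), all errors $o(1)$ below are uniform.

Near $U$, orient the hypersurface so that $H>0$, and let $r(p)=\sqrt k/|A|(p)$ be the radius of the tube. Consider the compact set of nearly antipodal pairs
$$\mathcal P=\big\{(p,q):\ p\in U,\ d(p,q)\le10r(p),\ |F(q)-F(p)+2r(p)\nu(p)|\le\tfrac12r(p)\big\}.$$
For large $j$, the bound on the intrinsic distance $d(p,q)$ is never attained. Put
$$\Psi(p,q)=\log|F(p)-F(q)|-\tfrac K4|F(p)+F(q)|^2 .$$
Let $V_q\subset T_qM$ be the span of the principal directions of the $k$ largest principal curvatures. Let $\mathcal R\subset\mathcal P$ be the set where $d\Psi$ vanishes on $\{0\}\times V_q$.

After rescaling by $r(p)^{-1}$ and subtracting a constant, $\Psi$ converges smoothly to
$$\tfrac12\log\big(2-2\langle\omega,\omega'\rangle+|y-y'|^2\big),\qquad(\omega,y),\ (\omega',y')\in\mathbb S^k\times\mathbb R^{n-k}.$$
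In the region under consideration, its only critical point in $\omega'$ is the nondegenerate maximum $\omega'=-\omega$. So, away from $\partial\mathcal P$, the set $\mathcal R$ is a submanifold of codimension $k$ transverse to $\{0\}\times V_q$. It is locally parametrized by $p$ and by the rescaled axial displacement $y'-y$. On it,
$$\Psi=\log\frac{2\sqrt k}{|A|(p)\,e^{K|F(p)|^2}}+\frac12\log\Big(1+\frac{|y-y'|^2}4\Big)+o(1).$$

Thus $\min_{\mathcal R}\Psi=\log(2\sqrt k/W)+o(1)$. On $\mathcal R\cap\partial\mathcal P$ the value is larger by at least $\frac12\log\frac{17}{16}-o(1)$. The minimum is therefore attained at an interior pair $(p,q)$, with $y-y'=o(1)$. By transversality, $(p,q)$ is a critical point of $\Psi$ on $M\times M$. Its Hessian is nonnegative on $T\mathcal R$, so *its index is at most $k$*.

At this critical point the ambient gradients of $\Psi$ in the two variables are normal. Write them as $a\nu(p)$ and $b\nu(q)$. Then
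$$a,\ b=\frac{1+o(1)}{2r},\qquad r=r(p).$$
Let $O$ be the reflection that exchanges $\nu(p)$ and $\nu(q)$. It maps $T_pM$ isometrically onto $T_qM$.

Write $F(p)-F(q)=\ell\xi$ with $|\xi|=1$. For $v\in T_pM$, the vector $w=v-Ov$ has length $o(1)|v|$. It is parallel to $\nu(p)-\nu(q)$, which makes an angle $o(1)$ with $\xi$. Put $B(v,v)=aA_p(v,v)+bA_q(Ov,Ov)$. Then
$$\operatorname{Hess}\Psi\big((v,Ov),(v,Ov)\big)=\frac{|w|^2-2\langle w,\xi\rangle^2}{\ell^2}-\frac K2|v+Ov|^2-B(v,v)\le-K|v|^2-B(v,v).$$
By the index bound, the $n-k$ smallest eigenvalues of $B$ are at most $-K$. If $\sigma$ denotes the sum of the $n-k$ smallest eigenvalues of a symmetric form, this gives
$$\sigma(B)\le-K=-2\Lambda. \tag{13}$$

On the other hand, at both $p$ and $q$ the Cauchy–Schwarz inequality gives
$$\sigma(A)\ge H-\sqrt k\,|A|=\frac{P_k}{H+\sqrt k\,|A|}\ge-(1+o(1))\Lambda r .$$
The function $\sigma$ is the minimum of the traces over $(n-k)$-planes, so it is superadditive. Therefore $\sigma(B)\ge a\sigma(A_p)+b\sigma(A_q)\ge-(1+o(1))\Lambda$. This contradicts (13). $\square$

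We can now prove the two integral criteria.

*Proof of Theorem 1.2.* The area is bounded and $T<\infty$, so we may take $\alpha=\frac{n+2}2$. The integral in condition (2) is then invariant under parabolic rescaling. Hence every smooth blow-up limit at time $T$ has $R\equiv0$.

Suppose that $T$ is a singular time. By Theorem 3.3 and the local regularity theorem [26], the convergence to each tangent flow is smooth. Cylinders with $k\ge2$ have $R>0$, so they do not occur. Hence
$$\Theta(x_0,T)\le\theta_1<2\qquad\text{for every }x_0. \tag{14}$$

Let $|F|\le D$ and $K=2\Lambda$. Choose $t_j\to T$ such that
$$W_j=\max_{M\times[0,t_j]}|A|e^{K|F|^2}$$
is attained at time $t_j$. Then $W_j\to\infty$. We verify property (ii) of Lemma 3.4 for $F_{t_j}$, with $k=1$.

Take $p_j\in U_j$ and rescale the flow about $(p_j,t_j)$ by $|A|(p_j,t_j)$. The rescaled flows satisfy $|A|\le2e^{KD^2}$ for $t\le0$. Every subsequence has a further subsequence converging to a complete connected ancient flow. This limit has bounded curvature, $R\equiv0$, and $|A|=1$ at the base point. By the monotonicity formula and (14), its Gaussian areas are at most $\theta_1$ at all centers and scales.

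No time slice of the limit is flat, since flatness is preserved by the flow. The slices are real analytic. So by Lemma 2.2 the limit is $\Gamma_t\times\mathbb R^{n-1}$, where $\Gamma_t$ is a nonflat ancient curve shortening flow with Gaussian lengths at most $\theta_1$.

By the monotonicity formula there are times $s_i\to-\infty$ for which $\phi\to0$ in $L^2_{\rm loc}$ on $\Gamma_{s_i}/\sqrt{-s_i}$. These curves have curvature locally bounded in $L^2$. So they subconverge in $C^1_{\rm loc}$ to a union of complete self-shrinking curves. As $\theta_1<2$, this union is embedded and has multiplicity one. By [1] it is a line or a circle. A line would force $\Gamma_t$ to be flat, again by monotonicity.

Hence $\Gamma_t$ is closed and embedded, and by [7] it shrinks to a round point. The Gaussian length centered at that point is at least $\theta_1$, so it is identically $\theta_1$. Thus $\Gamma_t$ is a shrinking circle.

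Both properties in Lemma 3.4 hold, which is impossible. $\square$

*Proof of Theorem 1.3.* Suppose that $T$ is a singular time. Define $K,t_j,W_j$ as above, and take any $p_j\in U_j$. As before, the rescaled flows subconverge to a complete connected ancient flow with $P_k\equiv0$ and $|A|=1$ at the base point.

By Lemma 2.2, $k\in\{2,\dots,n\}$, and $\nabla A=0$ wherever $A\ne0$. So the final slice has parallel second fundamental form of rank $k$. By [14] it is a round $\mathbb S^k\times\mathbb R^{n-k}$. It is covered only once, because this space is simply connected.

If $k<n$, this contradicts Lemma 3.4. If $k=n$, then $F_{t_j}$ is strictly convex for some $j$, and the flow shrinks to a round point by [10]. $\square$

We close with a problem suggested by the flat cylinder $\mathbb S^1\times T^{n-1}\subset\mathbb R^2\times T^{n-1}$, which becomes singular with $R\equiv0$.

**Open question.** Suppose that a closed hypersurface in a closed Riemannian manifold becomes singular under the flow while its scalar curvature stays bounded. Must the whole hypersurface collapse onto a closed minimal submanifold of codimension two? (For integral extension criteria in Riemannian manifolds, see [15].)
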